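\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A two-spectra theorem for Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\it We prove a multidimensional form of Borg's two-spectra theorem in which the spectral parameter is a constant added to the impedance. Let $\Sigma$ be a part of the boundary. For almost every $C^s$ impedance on $\Sigma$, one spectrum at a fixed energy determines the Dirichlet-to-Neumann map on $\Sigma$. The same impedance serves all smooth compact manifolds and all potentials. Combined with the recent solution of the anisotropic Calder\'on problem, this shows that, in dimension at least three, two spectra determine the manifold, the potential and the background impedance. The proof compares the fourth variation of a resolvent trace with the metric entropy of the unknown operators.}

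\section{Introduction}

The theory of inverse eigenvalue problems began with the equation
\[
-\psi''+q\psi=\lambda\psi\quad\hbox{on }(0,1).
\]
Ambartsumyan \cite{Am} recognized the zero potential from its Neumann eigenvalues. Borg \cite{Bo} and Levinson \cite{Lev} then showed that every potential is determined by two spectra, taken with two different impedances at one end of the interval. No information on the eigenfunctions enters their theorem.

The multidimensional results that carry the names of Borg and Levinson mostly use the boundary values of the eigenfunctions as well. This is the case in \cite{Be,NSU,Nov} for Euclidean domains, in \cite{BK,KKL} for manifolds, and in the work on incomplete data from \cite{Is} to \cite{MM}. Kurylev, Lassas and Weder \cite{KLW} returned to the eigenvalues alone. They considered the operator $A^\omega=-\Delta_g+q$ on a compact Riemannian manifold $(\Omega,g)$, with the boundary condition $\p_\nu u+\omega u=0$. They proved that $(\Omega,g)$, $q$ and a background impedance $\omega_0$ are determined by the spectra of $A^{\omega_0+\omega}$ for all small $\omega\in C_0^\infty(\Sigma)$, where $\Sigma\subset\p\Omega$ is open. Thus Borg's two spectra are replaced by an infinite-dimensional family of spectra. A reconstruction method based on this idea is developed, in one dimension, in \cite{HKLO}.

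Our aim is to come back to two spectra while keeping the manifold arbitrary. Fix $\omega$ and consider the points $(\sigma,\lambda)\in\R^2$ for which $\lambda$ is an eigenvalue of $A^{\omega_0+\omega-\sigma}$. Here and below $\nu$ is the exterior normal. Borg's data are the points on two lines $\sigma={\rm const}$. We use the points on two lines $\lambda={\rm const}$. In dimension one these are finite in number. In higher dimensions they form two infinite sequences, which are spectra of Steklov type.

Let $\overline\Sigma$ be a smooth compact connected manifold of dimension $d=n-1\ge1$, with or without boundary, and let $\Sigma$ be its interior. The main example is a ball. No metric on $\Sigma$ is given. For an integer $s\geq1$, we denote by $C^s_0(\Sigma)$ the closure of the real functions of $C_0^\infty(\Sigma)$ in $C^s(\overline\Sigma)$. Its elements are always extended by zero.

\begin{definition}\label{def}
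A system $X=(\Omega,g,q,\omega_0,\Gamma)$ consists of a smooth compact connected Riemannian $n$-manifold $(\Omega,g)$ with $\overline\Sigma$ smoothly embedded in $\p\Omega$, a real $q\in L^\infty(\Omega)$ which is smooth near $\p\Omega$, a real $\omega_0\in C^\infty(\p\Omega)$, and a set $\Gamma$ which is either $\p\Omega$ or $\Sigma$. Let $\omega\in C_0^s(\Sigma)$, and let $E\in\R$ be outside the Dirichlet spectrum of $-\Delta_g+q$. The spectrum $\sigma(X,E,\omega)$ is the sequence $\sigma_1\le\sigma_2\le\dots$ of eigenvalues, with multiplicities, of
\begin{equation}\label{problem}
\begin{gathered}
(-\Delta_g+q)u=Eu\ \hbox{ in }\Omega,\\
\p_\nu u+(\omega_0+\omega)u=\sigma u\ \hbox{ on }\Gamma,\qquad u=0\ \hbox{ on }\p\Omega\setminus\Gamma .
\end{gathered}
\end{equation}
For two sequences we write $\sigma\sim\sigma'$ if $\sigma_k-\sigma_k'=O(k^{-j})$ for every $j$.
\end{definition}

\begin{problem}\label{prob}
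Can $\omega$ be chosen once and for all so that finitely many spectra $\sigma(X,E,\omega)$ determine every system $X$?
\end{problem}

For $\omega=0$ the answer is negative. There are non-isometric manifolds with equal Steklov spectra at all energies \cite{GHW}. For surfaces with $q=\omega_0=E=0$, the class of the spectrum modulo $\sim$ depends only on the lengths of the boundary components \cite{GPPS}. Uniqueness is known for special geometries, such as warped products \cite{DKN,Ge}, and boundary jets of potentials have been recovered under dynamical assumptions on the boundary \cite{DF}; see \cite{GP} for a survey. Eigenvalues of this type have also been proposed as target signatures in inverse scattering \cite{CCMM}.

To give a meaning to ``almost every $\omega$'', embed $\overline\Sigma$ in an auxiliary closed Riemannian $d$-manifold. Let $e_k$ be a real orthonormal basis of Laplace eigenfunctions there, with eigenvalues $\mu_k$. Take a smooth function $\beta$ which is positive on $\Sigma$ and zero elsewhere, and an integer $r$ with $2r>s+d$. If $\eta_k$ are independent standard normal variables, the series
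\begin{equation}\label{gauss}
\omega=\beta\sum_k(1+\mu_k)^{-r}\eta_ke_k
\end{equation}
converges almost surely in $C^s_0(\Sigma)$, by the Sobolev embedding theorem. We denote its law by $\Prob$. Finally, $\Lambda_E:u|_{\p\Omega}\mapsto\p_\nu u|_{\p\Omega}$ is the Dirichlet-to-Neumann map of $-\Delta_g+q-E$.

\begin{theorem}\label{main}
Let $n\geq2$ and $s\geq1$. There is a dense $G_\delta$ set $\mathcal G\subset C_0^s(\Sigma)$ with $\Prob(\mathcal G)=1$ such that the following holds for every $\omega\in\mathcal G$ and all systems $X,X'$.

\smallskip\noindent
{\it a.} If $\sigma(X,E,\omega)\sim\sigma(X',E,\omega)$ for one energy $E$, then $g$ and $g'$ induce the same metric on $\Sigma$, and
\begin{equation}\label{DN}
(\Lambda_E+\omega_0)f=(\Lambda_E'+\omega_0')f\quad\hbox{on }\Sigma,\qquad f\in C_0^\infty(\Sigma).
\end{equation}

\smallskip\noindent
{\it b.} Let $n\geq3$ and let $q,q'$ be smooth. If $\sigma(X,E,\omega)\sim\sigma(X',E,\omega)$ for two different energies $E$, then there is an isometry $\Phi:(\Omega,g)\to(\Omega',g')$, equal to the identity on $\Sigma$, such that $q=q'\circ\Phi$ and $\omega_0=\omega_0'$ on $\Sigma$. If $\Gamma=\p\Omega$ and $\Gamma'=\p\Omega'$, then $\omega_0=\omega_0'\circ\Phi$ on all of $\p\Omega$.
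\end{theorem}

The impedance is chosen before the systems, and it may be arbitrarily small. There is no assumption on the topology or on the geodesics, and the coefficients are unknown even on $\Sigma$. The theorem cannot be extended to $s=\infty$, see Remark \ref{sharp}. One spectrum is enough when only the metric or only the potential is unknown.

\begin{corollary}\label{one}
Let $\omega\in\mathcal G$.

\smallskip\noindent
{\it a.} Among systems with $q=0$ and $\omega_0=0$, the spectrum $\sigma(X,0,\omega)$ determines $(\Omega,g)$ up to isometry if $n\geq3$, and up to conformal equivalence if $n=2$.

\smallskip\noindent
{\it b.} If $(\Omega,g)$, the embedding of $\Sigma$ and $\omega_0$ are given, for instance if $\Omega$ is a known domain in $\R^n$, then one spectrum $\sigma(X,E,\omega)$ determines $q$.
\end{corollary}

The argument applies to general elliptic operators of order one. This gives a result on closed manifolds, where $\omega$ acts as a potential and the spectral parameter is the energy.

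\begin{corollary}\label{closed}
Let $d\geq2$ and $\omega\in\mathcal G$. Among all smooth closed connected Riemannian $d$-manifolds $(Y,g)$ containing $\overline\Sigma$, the spectrum of $\sqrt{-\Delta_g}+\omega$ determines $(Y,g)$ up to isometry.
\end{corollary}

Theorem \ref{main}a is the main contribution of this paper, and its proof uses only classical tools. It shows that a uniqueness theorem for Calder\'on's problem, such as those of \cite{SU,LU}, remains true when the Dirichlet-to-Neumann map is replaced by one sequence of eigenvalues. To derive part b, and Corollary \ref{one} in the generality stated, we use the solution of the smooth anisotropic Calder\'on problem in the 2026 preprints of OpenAI \cite{OA} and of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}. Remark \ref{BC} gives a version that does not rely on them. We do not settle the other form of Borg's question, namely whether finitely many lines $\sigma={\rm const}$ determine an arbitrary smooth manifold.

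The idea of the proof is as follows. The operator $\Lambda_E$ is nonlocal. Hence an oscillating impedance makes the eigenvalues of size $N$ sensitive to the values of its kernel away from the diagonal, with an effect that is only polynomially small in $N$. We exhibit $N^{1/80}$ essentially independent effects of this kind. On the other hand, smooth operators can be described to the required accuracy by $N^{1/100}$ bits. For a random impedance, therefore, no second operator can reproduce all these effects.

Weighing the size of a set of unknowns against a random measurement is the principle of the embedding theorems in \cite{SYC}; see \cite{APSS} for finite-dimensional inverse problems. Entropy was used for instability in Calder\'on's problem by Mandache \cite{Man}. A single rough source was used to encode many measurements by Helin, Lassas and Oksanen \cite{HLO}. The Cauchy--Schwarz decoupling in Lemma \ref{small} is a standard device, see e.g. \cite{CTV}. The recovery of signs in Section 4 follows \cite[Section 2]{KLW}.

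\section{Behavior of the resolvent on the boundary}

Fix a smooth positive density $dx$ on $\overline\Sigma$. Let $\mathcal P$ be the class of triples $(Y,\Gamma,P)$ of the following kind. The closed $d$-manifold $Y$ contains $\overline\Sigma$ and carries a smooth positive extension of $dx$. The set $\Gamma$ is $Y$ or $\Sigma$. The operator $P$ is a classical pseudodifferential operator of order one on $Y$, which is symmetric, preserves real functions, and has as principal symbol $p(x,\xi)$ the norm of $\xi$ in some Riemannian metric. We abbreviate the triple to $P$.

Away from the diagonal, the kernel $K(x,y)$ of $P$ is smooth, real and symmetric. Its leading singularity is a negative multiple of ${\rm dist}(x,y)^{-d-1}$, so that
\begin{equation}\label{neg}
K(x,y)<0\quad\hbox{for $x\neq y$ close to each other.}
\end{equation}

We write $(u,v)=\int uv\,dx$, without conjugation, and $(f\otimes h)u=(h,u)f$. The $L^2$ norm and the operator norm are denoted by $\|\cdot\|$, and the Schatten norms by $\|\cdot\|_j$. For $V\in C^1_0(\Sigma)$, let $H_V$ be the self-adjoint operator in $L^2(\Gamma)$ given by the form $((P+V)u,\bar u)$ on the closure of $C_0^\infty(\Gamma)$ in $H^{1/2}(Y)$. It acts as $P+V$ on $C^2$ functions with compact support in $\Gamma$. Multiplication by $\psi\in C^\infty(Y)$ preserves its domain, and $[H_V,\psi]$ is the compression of $[P,\psi]$ to $L^2(\Gamma)$. By G\aa rding's inequality and the min-max principle, its eigenvalues $\sigma(P,V)=(\sigma_k)$ satisfy
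\begin{equation}\label{weyl}
ck^{1/d}-C\le\sigma_k\le Ck^{1/d}.
\end{equation}

For a large integer $N$ we put
\[
m=d+1,\qquad\gamma=N^{7/8},\qquad M=\lfloor N^{1/80}\rfloor,
\]
\[
\tau_l=N+lN^{15/16},\qquad z_l=\tau_l+i\gamma,\qquad D_l=\{|z-z_l|\le\gamma/2\},\qquad 1\le l\le M.
\]
Let $R=(H_V-z)^{-1}$, where $z$ lies in one of the discs $D_l$. Then $z/N\to1$ and $\|R\|\le2/\gamma$. Also $(Ru,v)=(u,Rv)$. The estimates in this section and in Lemma \ref{fourth} are uniform in $z$ and in $V$ with $\|V\|_{C^1}\le L$. Their constants may depend on $L$, on the operators and on the cutoff functions.

\begin{lemma}\label{far}
If $\chi,\theta\in C_0^\infty(\Gamma)$ have disjoint supports, then
\[
\|\theta R\chi+z^{-2}\theta P\chi\|_1\le CN^{-3}.
\]
\end{lemma}

{\bf Proof.} Let $\mathcal D=H^{1/4}(\Gamma)$. Interpolation between $L^2(\Gamma)$ and the form domain \cite[Ch.~1]{LM} shows that $\mathcal D$ is the domain of $(1+|H_V|)^{1/4}$, with uniformly equivalent norms. Extension by zero is bounded from $\mathcal D$ to $H^{1/4}(Y)$. Hence the compression $B$ of a pseudodifferential operator of order $\le0$ is bounded on $\mathcal D$, and so is multiplication by $V$. We have $1+zR=H_VR$, and $|t|^{3/4}|t-z|^{-1}\le CN^{-1/8}$ for real $t$. Therefore, for $\|f\|_{\mathcal D}\le1$,
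\begin{equation}\label{three}
\|(1+zR)f\|\le CN^{-1/8},\qquad\|Rf\|\le CN^{-1},\qquad\|RBRf\|\le CN^{-2}.
\end{equation}
The last bound comes from $zRBRf=-RBf+RB(1+zR)f$.

Next let $\psi_1\in C_0^\infty(\Gamma)$ be equal to $1$ on $\supp\theta$. For $f\in C^2(Y)$,
\[
\theta(R+z^{-1})f=z^{-1}\theta R(P+V)\psi_1f+\theta R[H_V,\psi_1]Rf.
\]
By (\ref{three}), this gives
\begin{equation}\label{loc}
\|\theta(R+z^{-1})f\|\le CN^{-2}\|f\|_{C^2},
\end{equation}
and the same holds with $\chi$ in place of $\theta$.

Choose $\psi\in C_0^\infty(\Gamma)$ equal to $1$ on $\supp\chi$ and to $0$ on $\supp\theta$, and set $\ad T=T\psi-\psi T$. Then $\theta(\ad^kT)\chi=\theta T\chi$ for all $k$. Let $B_k$ be the compression of $\ad^kP$, an operator of order $1-k$. Since $\ad R=-RB_1R$, the operator $\ad^kR+RB_kR$ is a linear combination of the products
\begin{equation}\label{words}
RB_{k_1}R\cdots RB_{k_j}R,\qquad j\geq2,\quad k_i\geq1,\quad k_1+\dots+k_j=k.
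\end{equation}
There is $k_0$ such that, for every index $\geq k_0$, the corresponding $B$ has a kernel smooth enough to be written as
\[
\sum_\alpha f_\alpha\otimes h_\alpha,\qquad\sum_\alpha\|f_\alpha\|_{C^2}\|h_\alpha\|_{C^2}<\infty.
\]
Take $k=(2m+3)k_0$. By (\ref{loc}), we have $\theta RB_kR\chi=z^{-2}\theta P\chi+O(N^{-3})$ in trace norm. It remains to bound the trace norm of (\ref{words}) by $CN^{-3}$.

By (\ref{weyl}),
\[
\|R\|_m\le\|(H_V-i)^{-1}\|_m\,\|1+(z-i)R\|\le CN^{1/8}.
\]
If $j\geq2m+3$, H\"older's inequality gives the bound $CN^{m/8}\gamma^{-m-4}\le CN^{-3}$. Otherwise some $k_i\geq k_0$, and that factor is of trace class. For $j\geq3$ we obtain $C\gamma^{-4}\le CN^{-3}$. For $j=2$ we may assume, after transposition, that $k_2\geq k_0$. Then (\ref{three}) gives the bound $\sum_\alpha\|RB_{k_1}Rf_\alpha\|\,\|Rh_\alpha\|\le CN^{-3}$. \hfill$\Box$

\medskip
We now test the resolvent on oscillating functions. Let $\chi\in C_0^\infty(\Sigma)$ be real, and let $\varphi$ be a smooth real solution of $p(x,d\varphi)=1$ near $\supp\chi$. Such phases exist locally, with any prescribed unit covector as the differential at one point. Put $w_j=\chi\cos(\tau_j\varphi)$ for $1\le j\le M$.

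Objects related to a second operator $P'\in\mathcal P$ carry a prime. We say that $P'-P=b$ on $\Sigma$ if $(P'-P)u=bu$ in $\Sigma$ for all $u\in C_0^\infty(\Sigma)$.

\begin{lemma}\label{near}
There is $\ell$ such that, uniformly for $f,h$ in the unit ball of $C^\ell(\overline\Sigma)$,
\begin{equation}\label{n1}
(Rw_jf,w_kh)=\frac{\delta_{jk}\,(\chi^2f,h)}{2(\tau_j-z)}+O(\gamma^{-2}).
\end{equation}
If $P'-P=b$ on $\Sigma$ for a smooth function $b$, then
\begin{equation}\label{n2}
((R-R')w_jf,w_kh)=\frac{\delta_{jk}\,(b\chi^2f,h)}{2(\tau_j-z)^2}+O(\gamma^{-3}).
\end{equation}
If instead $p'(x,d\varphi)\ne1$ on $\supp\chi$, then
\begin{equation}\label{n3}
(R'w_jf,w_kh)=O(N^{-1}).
\end{equation}
\end{lemma}

{\bf Proof.} For $a$ supported in $\supp\chi$, the symbolic calculus gives
\begin{equation}\label{wkb}
\|(P-\tau p(x,d\varphi))e^{\pm i\tau\varphi}a\|\le C\|a\|_{C^\ell},\qquad\tau\geq1,
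\end{equation}
and likewise for $P'$. Put $u=w_jf$ and $v=w_kh$. Then $u_*=(H_V-\tau_j)u$ and $v_*=(H_V-\tau_k)v$ are $O(1)$ in $L^2$. Using $Ru=(\tau_j-z)^{-1}(u-Ru_*)$ and the same identity for $v$, we find
\[
(Ru,v)=\frac{(u,v)}{\tau_j-z}-\frac{(u_*,v)}{(\tau_j-z)(\tau_k-z)}+O(\gamma^{-3}).
\]
We have $d\varphi\neq0$, and $|\tau_j-\tau_k|\geq\gamma$ for $j\ne k$. An integration by parts therefore yields $(u,v)=\frac12\delta_{jk}(\chi^2f,h)+O(\gamma^{-1})$, which proves (\ref{n1}). If $P'-P=b$ on $\Sigma$, then $(u_*'-u_*,v)=(bu,v)$, and subtraction gives (\ref{n2}).

In the last case, $a=\chi f/(\tau_jp'(x,d\varphi)-z)$ is $O(N^{-1})$ in $C^\ell$. By (\ref{wkb}),
\[
(H'_V-z)e^{\pm i\tau_j\varphi}a=e^{\pm i\tau_j\varphi}\chi f+O(N^{-1}).
\]
Applying $R'$ gives (\ref{n3}). \hfill$\Box$

\section{Generic behavior of spectra}

We call a pair $P,P'\in\mathcal P$ {\it separated} if one of the following holds.
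\begin{itemize}
\item[(I)] $p\neq p'$ at some point of $T^*\Sigma$.
\item[(II)] $p=p'$ on $T^*\Sigma$, and $K(x,y)^2\ne K'(x,y)^2$ for some $x\neq y$ in $\Sigma$.
\item[(III)] $P'-P=b$ on $\Sigma$, where $b\in C^\infty(\Sigma)$ is not identically zero.
\item[(IV)] $Y=Y'=\Gamma=\Gamma'$ and $P'=P+b$, where $b\in C^\infty(Y)$ vanishes on $\Sigma$, and $K(x,y)K_b(x,y)\neq0$ for some $x\ne y$ in $\Sigma$. Here
\[
K_b(x,y)=\int_YK(x,w)b(w)K(w,y)\,dw.
\]
\end{itemize}
The purpose of this section is to prove the following statement.

\begin{theorem}\label{abstract}
There is a dense $G_\delta$ set $\mathcal G\subset C_0^s(\Sigma)$ with $\Prob(\mathcal G)=1$ such that $\sigma(P,\omega)\not\sim\sigma(P',\omega)$ for every $\omega\in\mathcal G$ and every separated pair $P,P'$.
\end{theorem}

We observe the spectra through the functions
\[
F_P(z,V)=\Tr R^m=\sum_k(\sigma_k-z)^{-m},\qquad\mathcal F=F_P-F_{P'}.
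\]
By (\ref{weyl}) and the Neumann series, they are analytic in $V$. We write $d^4$ for the fourth derivative in $V$.

\begin{lemma}\label{fourth}
Let $P,P'$ be separated. For large $N$ there are real functions $W_{a,j}$, $1\le a\le4$, $1\le j\le M$, and numbers $\alpha_l$ with $|\alpha_l|\geq N^{-m-8}$, all independent of $V$, such that
\begin{equation}\label{diag}
d^4\mathcal F(z_l,V)[W_{1,j_1},\dots,W_{4,j_4}]=\alpha_l\big(\delta_{j_1l}\delta_{j_2l}\delta_{j_3l}\delta_{j_4l}+O(N^{-1/16})\big).
\end{equation}
The $W_{a,j}$ are smooth, are supported in a fixed compact subset of $\Sigma$, and satisfy $\|W_{a,j}\|_{C^k}\le C_kN^k$ for all $k$.
\end{lemma}

{\bf Proof.} Let $x_0\neq y_0$ be points of $\Sigma$, to be chosen in each of the four cases. Take real cutoffs $\chi,\theta$, nonzero at $x_0,y_0$ respectively, with small disjoint supports. Take phases $\varphi,\vartheta$ with $p(x,d\varphi)=1$ near $x_0$ and $p(y,d\vartheta)=1$ near $y_0$. Set
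\[
W_{1,j}=W_{2,j}=\chi\cos(\tau_j\varphi),\qquad W_{3,j}=W_{4,j}=\theta\cos(\tau_j\vartheta).
\]
Let $\tilde\chi,\tilde\theta\in C_0^\infty(\Sigma)$ have disjoint supports and be equal to $1$ on $\supp\chi$ and $\supp\theta$ respectively. We write $W_a$ for $W_{a,j_a}$.

We have $R^m=\p_z^{m-1}R/(m-1)!$. Also, $d^4R$ is the sum of the 24 products $RW_aRW_bRW_cRW_eR$, each of trace class by Lemma \ref{far}. Since $\p_zR=R^2$, cyclicity of the trace gives
\[
d^4F_P=\frac{\p_z^mT}{(m-1)!},\qquad T=\sum\Tr(W_1RW_aRW_bRW_cR),
\]
where $(a,b,c)$ runs over the permutations of $(2,3,4)$.

In two of these six terms the supports alternate between $x_0$ and $y_0$. They are $O(N^{-8})$ by Lemma \ref{far}. The other four add up to $\Tr(Z_1RZ_2R)$, where
\[
Z_1=W_1RW_2+W_2RW_1,\qquad Z_2=W_3RW_4+W_4RW_3
\]
have norms $O(\gamma^{-1})$. We apply Lemma \ref{far} to the two resolvents joining $Z_1$ and $Z_2$. With $\mathcal K=\tilde\chi P\tilde\theta$, this gives
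\begin{equation}\label{T1}
T=z^{-4}\Tr(Z_1\mathcal KZ_2\mathcal K^{t})+O(N^{-5}\gamma^{-2}).
\end{equation}
The kernel of $\mathcal K$ is smooth, so $\mathcal K=\sum f_\alpha\otimes h_\alpha$ with $\sum\|f_\alpha\|_{C^\ell}\|h_\alpha\|_{C^\ell}<\infty$. The trace in (\ref{T1}) equals
\[
\sum_{\alpha,\alpha'}(Z_1f_\alpha,f_{\alpha'})(Z_2h_{\alpha'},h_\alpha),
\]
and Lemma \ref{near} applies term by term. Introduce the notation
\[
I[k]=\iint\chi(x)^2\theta(y)^2k(x,y)\,dx\,dy,\qquad J=\frac{\delta_{j_1j_2}\delta_{j_3j_4}}{(\tau_{j_1}-z)(\tau_{j_3}-z)}.
\]
Then (\ref{n1}) gives
\begin{equation}\label{T2}
T=z^{-4}I[K^2]\,J+O(N^{-4}\gamma^{-3}).
\end{equation}

{\it Case} (I). Choose $x_0$ and $\varphi$ with $p'(x_0,d\varphi(x_0))\neq1$. By (\ref{neg}), we can choose $y_0$ so that $I[K^2]\ne0$. Formula (\ref{T1}) for $P'$, together with (\ref{n3}), gives $T'=O(N^{-5}\gamma^{-1})$. Hence
\[
T-T'=z^{-4}I[K^2]\,J+O(N^{-5}\gamma^{-1}).
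\]

{\it Case} (II). Choose the points and cutoffs so that $I[K^2-K'^2]\neq0$. Formula (\ref{T2}) holds for both operators, so
\[
T-T'=z^{-4}I[K^2-K'^2]\,J+O(N^{-4}\gamma^{-3}).
\]

{\it Case} (III). Here $p=p'$ on $T^*\Sigma$ and $\mathcal K=\mathcal K'$. Choose $x_0,y_0$ close together in a set where $b$ has a fixed sign. Then $I_1=I[b(x)K^2]$ and $I_2=I[b(y)K^2]$ are nonzero and have the same sign. Subtracting the two formulas (\ref{T1}) and using (\ref{n1}) and (\ref{n2}), we get
\[
T-T'=z^{-4}\Big(\frac{I_1}{\tau_{j_1}-z}+\frac{I_2}{\tau_{j_3}-z}\Big)J+O(N^{-5}\gamma^{-2}).
\]

{\it Case} (IV). Choose the points and cutoffs so that $I[KK_b]\neq0$. We have $R-R'=R'bR$, and $\supp b$ does not meet the supports of $\tilde\chi,\tilde\theta$. Two applications of Lemma \ref{far} give, for $\chi_1,\chi_2\in\{\tilde\chi,\tilde\theta\}$,
\[
\|\chi_1(R-R')\chi_2-z^{-4}\chi_1PbP\chi_2\|_1\le CN^{-5}.
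\]
We compute $T-T'$ by changing one resolvent at a time. A change in an alternating term contributes $O(N^{-10})$. A change inside $Z_1$ or $Z_2$ contributes $O(N^{-8}\gamma^{-1})$. A change in either joining resolvent is evaluated as in (\ref{T2}), with one factor $-z^{-2}K$ replaced by $z^{-4}K_b$. Thus
\[
T-T'=-2z^{-6}I[KK_b]\,J+O(N^{-6}\gamma^{-3}).
\]

On the disc $D_l$ we have $\gamma/2\le|\tau_l-z|\le3\gamma/2$ and $z=\tau_l(1+O(N^{-1/8}))$. For $j\neq l$ we have $|\tau_j-z|\geq\frac12\gamma N^{1/16}$. So in every case
\[
T-T'=c\,\tau_l^{-k_1}(\tau_l-z)^{-k_2}\big(\delta_{j_1l}\delta_{j_2l}\delta_{j_3l}\delta_{j_4l}+O(N^{-1/16})\big)\quad\hbox{on }D_l.
\]
Here $c\neq0$ is a constant, and $(k_1,k_2)$ is $(4,2)$, $(4,3)$ or $(6,2)$. Differentiating $m$ times at $z_l$ and using Cauchy's estimate for the error, we obtain (\ref{diag}) with $|\alpha_l|$ comparable to $N^{-k_1}\gamma^{-k_2-m}$. \hfill$\Box$

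\medskip
For a fixed pair, it follows that the numbers $\mathcal F(z_l,\omega)$ are very unlikely to be close to prescribed values. Put $\kappa=8r+m+13$, with $r$ as in (\ref{gauss}). This exponent does not depend on the operators.

\begin{lemma}\label{small}
Let $P,P'$ be separated and $L>0$. There is $N_0$ such that, for $N\geq N_0$ and all complex $\zeta_1,\dots,\zeta_M$, the closed set
\begin{equation}\label{S}
S=\{V\in C_0^s(\Sigma):\ \|V\|_{C^1}\le L,\ \ \max_l|\mathcal F(z_l,V)-\zeta_l|\le N^{-\kappa}\}
\end{equation}
satisfies $\Prob(S)\le2(15/16)^{M/32}$.
\end{lemma}

{\bf Proof.} Let $\e=N^{-2r-1}$. For $t=(t_1,\dots,t_4)\in([0,1]^M)^4$ put
\[
U_t=\e\sum_{a,j}t_{a,j}W_{a,j}.
\]
For large $N$ we have $\|U_t\|_{C^1}\le1$ and $\|(1-\Delta)^r(U_t/\beta)\|\le1$, the latter on the auxiliary manifold of (\ref{gauss}).

Fix $V$. Let $\mathcal A$ be the set of $t\in(\{0,1\}^M)^4$ with $V+U_t\in S$, and let $\rho=2^{-4M}|\mathcal A|$. We claim that
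\begin{equation}\label{rho}
\rho^{16}\le(15/16)^M.
\end{equation}
We may assume that $\mathcal A$ is not empty. Then $\|V+U_t\|_{C^1}\le L+2$ on the whole cube, and Lemma \ref{fourth} applies there.

Choose eight vectors $t_a^0,t_a^1$, $1\le a\le4$, independently and uniformly in $\{0,1\}^M$. Apply the Cauchy--Schwarz inequality once in each of the four blocks of variables. It shows that, with probability at least $\rho^{16}$, all sixteen points $(t_1^{i_1},\dots,t_4^{i_4})$ lie in $\mathcal A$. When this happens, for every $l$ the alternating sum of $\mathcal F(z_l,V+U_t)$ over these points has modulus at most $16N^{-\kappa}$, because $\zeta_l$ cancels.

This sum is also the integral over $[0,1]^4$ of $d^4\mathcal F$ in the four directions $\e\sum_j(t^1_{a,j}-t^0_{a,j})W_{a,j}$. If $t^1_{a,l}\neq t^0_{a,l}$ for all four $a$, then (\ref{diag}) bounds its modulus from below by
\[
\e^4|\alpha_l|\,(1-CM^4N^{-1/16})\geq\tfrac12N^{-8r-m-12}>16N^{-\kappa}.
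\]
So there is no such $l$. The events in question have probability $1/16$ each and are independent for different $l$. This proves (\ref{rho}).

Adding $U_t$ to (\ref{gauss}) shifts the sequence $(\eta_k)$ by a vector of $\ell^2$ norm at most one. The Cameron--Martin formula and the Cauchy--Schwarz inequality therefore give
\[
\Prob(S)^2\le e\,\Prob\{\omega:\omega+U_t\in S\}.
\]
Averaging over $t\in(\{0,1\}^M)^4$ and using (\ref{rho}), we obtain $\Prob(S)^2\le e(15/16)^{M/16}$. \hfill$\Box$

\medskip
Next we count the operators.

\begin{lemma}\label{entropy}
The class $\mathcal P$ is a countable union of subclasses $\mathcal B$ with the following property. For each $L$ and all large $N$, one can divide $\mathcal B$ into at most $\exp(N^{1/100})$ cells so that, for $P,\tilde P$ in the same cell,
\[
\max_l|F_P(z_l,V)-F_{\tilde P}(z_l,V)|\le N^{-\kappa-1}\qquad\hbox{whenever }\|V\|_{C^1}\le L.
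\]
\end{lemma}

{\bf Proof.} There are countably many closed smooth manifolds up to diffeomorphism. The space of embeddings of $\overline\Sigma$ in each of them is separable, and nearby embeddings differ by an ambient diffeomorphism. A change of the density outside $\Sigma$ amounts to a unitary conjugation which commutes with $V$. We may therefore fix $Y$, the embedding, $dx$ and $\Gamma$.

Fix an atlas and cutoffs on $Y$. They define linear maps ${\rm Op}_j$ from functions on the cosphere bundle to operators of order $1-j$ with those principal symbols. For each $\ell$ there is $j_0$ such that every $P$ has the form
\[
P=\sum_{j<j_0}{\rm Op}_j(p_j)+Q,
\]
where the $p_j$ are smooth and the kernel of $Q$ is in $C^\ell(Y\times Y)$. The $L^2$ boundedness theorem for pseudodifferential operators gives a number $\ell_0$, depending only on $d$, such that
\[
\|P-\tilde P\|_{H^{1/2}\to H^{-1/2}}\le C\Big(\sum_j\|p_j-\tilde p_j\|_{C^{\ell_0}}+\|Q-\tilde Q\|_{C^0(Y\times Y)}\Big).
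\]
Choose $\ell>\ell_0+200d(\kappa+d+3)$. For an integer $\mu\geq1$, let $\mathcal B$ consist of the $P$ for which the $C^\ell$ norms of the $p_j$ and of the kernel of $Q$ are at most $\mu$, and
\[
(Pu,\bar u)\geq\mu^{-1}\|u\|^2_{H^{1/2}}-\mu\|u\|^2.
\]
These subclasses exhaust $\mathcal P$.

By the Kolmogorov--Tikhomirov estimate \cite{KT}, a ball of $C^\ell$ on a compact manifold of dimension at most $2d$ is covered by $\exp(C\epsilon^{-2d/(\ell-\ell_0)})$ sets of $C^{\ell_0}$ diameter $\epsilon$. Take $\epsilon=N^{-\kappa-d-3}$. For large $N$ we obtain at most $\exp(N^{1/100})$ cells, on each of which $\|P-\tilde P\|_{H^{1/2}\to H^{-1/2}}\le C\epsilon$.

The bounds (\ref{weyl}) are uniform on $\mathcal B$, and the min-max principle gives $|\sigma_k-\tilde\sigma_k|\le C\epsilon k^{1/d}$ within a cell. Treating $k\le CN^d$ and $k>CN^d$ separately, we find
\[
|F_P-F_{\tilde P}|\le C\epsilon\Big(N^{d+1}+\sum_kk^{-m/d}\Big)\le CN^{-\kappa-2}.
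\]
This proves the lemma. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{abstract}.} Fix two subclasses $\mathcal B,\mathcal B'$ from Lemma \ref{entropy} and two integers $L,N_0$. Let $\mathcal C$ be the collection of separated pairs in $\mathcal B\times\mathcal B'$ for which Lemma \ref{small} holds with this $L$ and $N_0$. For each large $N$, select one pair of $\mathcal C$ from every product of two cells that meets $\mathcal C$. Let $\mathcal Q_N$ be the set of functions
\[
Q(z)=\sum_{j=0}^{\kappa}a_jz^{-m-1-j},\qquad a_j\in N^{-\kappa}{\mathbb Z},\quad|a_j|\le N.
\]
Let $S_N$ be the union of the sets (\ref{S}) over the selected pairs and over $\zeta_l=Q(z_l)$, $Q\in\mathcal Q_N$. It is closed. Since $M=\lfloor N^{1/80}\rfloor$,
\[
\Prob(S_N)\le N^C\exp(2N^{1/100})\,(15/16)^{M/32}\longrightarrow0.
\]
Thus every set $\bigcap_{N\geq N_1}S_N$ is closed and has measure zero. It is also nowhere dense. Indeed, the Cameron--Martin space of $\Prob$ contains $C_0^\infty(\Sigma)$, so $\Prob$ has full support. Let $\mathcal G$ be the complement of the union of these sets over the countably many choices of $\mathcal B,\mathcal B',L,N_0,N_1$. Then $\mathcal G$ is a dense $G_\delta$ set of full measure.

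Suppose now that $P,P'$ are separated and that $\sigma(P,\omega)\sim\sigma(P',\omega)$. Choose $L\geq\|\omega\|_{C^1}$ and a corresponding collection $\mathcal C$ containing the pair. We have
\[
\mathcal F(z,\omega)=-m\sum_k\int_{\sigma_k'}^{\sigma_k}(t-z)^{-m-1}dt.
\]
Differentiate $m$ times in $z$ the identity
\[
(t-z)^{-1}=-\sum_{j=0}^{\kappa}t^jz^{-j-1}+(t/z)^{\kappa+1}(t-z)^{-1},
\]
and substitute. By (\ref{weyl}) and the rapid decay of $\sigma_k-\sigma_k'$, there are real constants $c_j$ such that
\[
\mathcal F(z,\omega)=\sum_{j=0}^\kappa c_jz^{-m-1-j}+O(|z|^{-\kappa-1}),\qquad{\rm Im}\,z\geq1.
\]
Round the $c_j$ to $N^{-\kappa}\mathbb Z$, and replace $P,P'$ by the pair selected from their cells. The total error at the points $z_l$ is $O(N^{-\kappa-1})$. Hence $\omega\in S_N$ for all large $N$, and $\omega\notin\mathcal G$. \hfill$\Box$

\section{From one spectrum to the Dirichlet-to-Neumann map. Proofs of the main results}

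Given a system $X$ and an energy $E$, put
\[
Y=\p\Omega,\qquad P=\varrho(\Lambda_E+\omega_0)\varrho^{-1},\qquad\varrho=(dS_g/dx)^{1/2}.
\]
Since the coefficients are smooth near the boundary, $\Lambda_E$ is a classical pseudodifferential operator. Its principal symbol is the norm of the induced metric \cite{LeU}. So $P\in\mathcal P$, and the weak form of (\ref{problem}) says that $\sigma(X,E,\omega)=\sigma(P,\omega)$.

The following is the Dirichlet counterpart of \cite[Lemma 2.1]{KLW}. We call a function flat at a point if all its derivatives, including the one of order zero, vanish there.

\begin{lemma}\label{flat}
For each $y\in\p\Omega$, the function $K(\cdot,y)$ is not flat at any point of $\p\Omega\setminus\{y\}$.
\end{lemma}

{\bf Proof.} Let $u$ solve $(-\Delta_g+q-E)u=0$ with Dirichlet data $\delta_y$. Near any boundary point $x\ne y$, it is smooth and vanishes on $\p\Omega$, and $\p_\nu u$ is a smooth positive multiple of $K(\cdot,y)$. Suppose that $K(\cdot,y)$ is flat at $x$. Then the equation, written in boundary normal coordinates, shows that $u$ is flat at $x$.

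The odd reflection of $u$ across the boundary solves an elliptic equation with real Lipschitz leading coefficients and bounded lower order ones. By strong unique continuation \cite[Th.~17.2.6]{Ho}, $u$ vanishes near $x$, and then in the whole interior of $\Omega$. This contradicts (\ref{neg}). \hfill$\Box$

\medskip
We use the following result of \cite[Th.~1.1]{CFKU}, which extends \cite{OA}. We state it for zero magnetic potential.

\begin{theorem}[\cite{CFKU}]\label{cald}
Let $(\Omega,g)$ and $(\Omega',g')$ be smooth compact connected manifolds of dimension $n\geq3$ whose boundaries share a nonempty open set $\Sigma$, and let $q,q'$ be smooth. Assume that $-\Delta_g+q$ and $-\Delta_{g'}+q'$ have the same Cauchy data $(f,\p_\nu u\,dS|_\Sigma)$, where $u|_{\p\Omega}=f\in C_0^\infty(\Sigma)$. Then there are a diffeomorphism $\Phi:\Omega\to\Omega'$, equal to the identity on $\Sigma$, and a smooth $c>0$, with $c=1$ and $\p_\nu c=0$ on $\Sigma$, such that
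\[
\Phi^*g'=c^{4/(n-2)}g,\qquad\Phi^*q'=c^{-(n+2)/(n-2)}(-\Delta_g+q)c.
\]
\end{theorem}

{\bf Proof of Theorem \ref{main}.} Let $\mathcal G$ be the set from Theorem \ref{abstract}.

\smallskip\noindent
{\it a.} The operators $P,P'$ are not separated. Since (I) fails, the induced metrics agree on $\Sigma$, and so $\varrho=\varrho'$ there. Since (II) fails, $(K-K')(K+K')=0$ for $x\neq y$ in $\Sigma$.

Fix $y\in\Sigma$. Formal power series have no zero divisors, so at each $x\in\Sigma\setminus\{y\}$ one of the two factors is flat as a function of $x$. By Lemma \ref{flat}, they are not both flat. This divides $\Sigma\setminus\{y\}$ into two disjoint relatively closed sets. Each component of $\Sigma\setminus\{y\}$ contains points arbitrarily close to $y$, where $K+K'<0$ by (\ref{neg}). Hence $K-K'$ is flat everywhere, that is, $K=K'$.

On $\Sigma$, the operator $P'-P$ is now of order zero and its kernel is supported on the diagonal. It is therefore multiplication by a smooth function $b$. Since (III) fails, $b=0$. This is (\ref{DN}).

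\smallskip\noindent
{\it b.} Let $E_1\ne E_2$ be the two energies, and let $b=\omega_0'-\omega_0$ on $\Sigma$. Choose a smooth $a>0$ on $\Omega$ with $a=1$ on $\p\Omega$ and $\p_\nu a=b$ on $\Sigma$. The substitution $u=av$ transforms $-\Delta_g+q-E_j$ into the Schr\"odinger operator with metric $a^{4/(n-2)}g$ and potential $a^{-(n+2)/(n-2)}(-\Delta_g+q-E_j)a$. On $\Sigma$, its Dirichlet-to-Neumann map is $\Lambda_{E_j}-b$, which equals $\Lambda'_{E_j}$ by (\ref{DN}).

We apply Theorem \ref{cald} and compose the two conformal changes. This gives diffeomorphisms $\Phi_j$ fixing $\Sigma$, and functions $c_j>0$ with $c_j=1$ and $\p_\nu c_j=b$ on $\Sigma$, such that
\begin{equation}\label{gauge}
\Phi_j^*g'=c_j^{4/(n-2)}g,\qquad\Phi_j^*q'-E_j=c_j^{-(n+2)/(n-2)}(-\Delta_g+q-E_j)c_j.
\end{equation}
The map $\Psi=\Phi_2^{-1}\circ\Phi_1$ is conformal, with $\Psi^*g=(c_1/(c_2\circ\Psi))^{4/(n-2)}g$. At points of $\Sigma$ we have $\Psi={\rm Id}$ and $d\Psi={\rm Id}$, and the conformal factor equals $1$ and has zero differential. For $n\geq3$, these four quantities satisfy a closed system of ordinary differential equations along any curve. Hence $\Psi={\rm Id}$.

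Thus $\Phi_1=\Phi_2=\Phi$ and $c_1=c_2=c$. Subtracting the two equations for $q'$ in (\ref{gauge}) gives $(E_2-E_1)(1-c^{-4/(n-2)})=0$. So $c=1$. It follows that $\Phi$ is an isometry, $q=q'\circ\Phi$, and $b=0$ on $\Sigma$.

Finally, let $\Gamma$ and $\Gamma'$ be the whole boundaries, and identify the manifolds by $\Phi$. At the energy $E_1$ we have $P'=P+b$, where now $b=\omega_0'-\omega_0\in C^\infty(\p\Omega)$ vanishes on $\Sigma$. Since (IV) fails, and $K(\cdot,y)\neq0$ on a dense set by Lemma \ref{flat}, we have $K_b=0$ on $\Sigma\times\Sigma$.

Take a nonzero $f\in C_0^\infty(\Sigma)$ and put $h=bPf$. Then $h=Ph=0$ on $\Sigma$. By uniqueness in the Cauchy problem, a smooth function $h$ for which $h$ and $Ph$ vanish on a nonempty open set is zero. Hence $bPf=0$. On the open set $\{b\neq0\}$ we then have $f=Pf=0$. As $f\neq0$, the same uniqueness statement shows that this set is empty. \hfill$\Box$

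\medskip
{\bf Proof of Corollary \ref{one}.} By Theorem \ref{main}a, in both parts the spectrum determines the induced metric and the Dirichlet-to-Neumann map on $\Sigma$. For $q=0$, these data determine the manifold up to isometry if $n\geq3$ \cite[Cor.~1.2(i)]{CFKU}, and up to conformal equivalence if $n=2$ \cite{LU}. On a given manifold of dimension $n\geq2$, they determine a bounded potential \cite[Cor.~1.6]{CFKU}. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{closed}.} Take $\Gamma=Y$ and $P=\varrho\sqrt{-\Delta_g}\,\varrho^{-1}$, where $\varrho=(dV_g/dx)^{1/2}$. Then $P\in\mathcal P$. Off the diagonal, the kernel of $\sqrt{-\Delta_g}$ is
\[
-\frac1{2\sqrt\pi}\int_0^\infty e^{t\Delta_g}(x,y)\,t^{-3/2}dt<0.
\]
If two manifolds give the same spectrum, then (I) and (II) fail. So $g=g'$ on $\Sigma$, and these kernels agree there.

We conclude by the moment argument of \cite{FGKU}. For $f\in C_0^\infty(\Sigma)$ and $x\in\Sigma\setminus\supp f$, let $h(t)=(e^{t\Delta_g}f-e^{t\Delta_{g'}}f)(x)$. This function and its derivatives are $O(e^{-c/t})$ on $(0,\infty)$. Apply both kernels to $\Delta_g^kf$ and integrate by parts in $t$. We obtain
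\[
\int_0^\infty h(t)t^{-3/2-k}dt=0,\qquad k\geq0.
\]
Thus all moments of the integrable, exponentially decaying function $u^{-1/2}h(1/u)$ vanish, and $h=0$. Hence the heat kernels agree on $(0,\infty)\times\Sigma\times\Sigma$. These data determine a closed connected manifold of dimension at least two up to isometry \cite{FGKU}. \hfill$\Box$

\begin{remark}\label{BC}\rm
Suppose that $q,q'$ are smooth and that the spectra agree for an infinite bounded set of energies. Then the conclusion of Theorem \ref{main}b holds for all $n\geq2$, without Theorem \ref{cald}. Indeed, both sides of (\ref{DN}) are meromorphic in $E$, so they agree for all $E$. Their poles and residues give the Dirichlet eigenvalues and the normal derivatives on $\Sigma$ of an orthonormal basis of eigenfunctions. These determine $(\Omega,g)$ and $q$ by the boundary control method \cite[Section 4.4]{KKL}. Then (\ref{DN}) gives $\omega_0$ on $\Sigma$, and the last step of the proof above gives it elsewhere when $\Gamma=\p\Omega$. In particular, in every dimension the infinite-dimensional family of impedances in \cite{KLW} can be replaced by the single line $\omega_0+\omega+\R$.
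\end{remark}

\begin{remark}\label{sharp}\rm
Let $\Sigma$ be a ball. No $\omega\in C_0^\infty(\Sigma)$ has the properties in Theorem \ref{main}, since it can be cancelled by taking $\omega_0=-\omega$. With this choice and $\Gamma=\p\Omega$, two embeddings of $\overline\Sigma$ in the same boundary which induce different metrics contradict part a. The isospectral manifolds of \cite{GHW} contradict part b. So the impedance may have any finite number of derivatives, but it cannot be infinitely smooth.
\end{remark}

\end{document}
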